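\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\mat}[2]{\mathrm{Mat}_{#1}(#2)}
\newcommand{\sgu}{(\Gm^n)^{[s]}}
\newcommand{\oa}{X^{\mathrm{oa},[s]}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\hw}{h_{\mathrm{W}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Effective Bounded Height on Algebraic Tori]
{A Short Proof of the Effective Bounded Height Theorem on Algebraic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
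\maketitle

This note contains a short proof of Habegger's explicit form of the
Bounded Height Theorem in $\Gm^n$, with a smaller exponent. Apart from
textbook algebra and analysis it uses three standard facts: the arithmetic
B\'ezout inequality, the upper bound for the Hilbert function of a
variety, and the degree formula for extensions of a valuation. They are
stated in Section \ref{sec:notation}.

\section{A Short History of the Problem}

The subject begins with a result on curves from 1999.

\begin{theorem}[Bombieri, Masser, and Zannier \cite{BMZ}]
If an irreducible curve in $\Gm^n$ over $\Qbar$ lies in no translate of a
proper algebraic subgroup, then it meets the union of all proper algebraic
subgroups in a set of bounded height.
\end{theorem}

The same authors treated planes \cite{BMZPlanes}. Their Bounded Height
Conjecture \cite{BMZGeometric} concerns a variety of any dimension, stripped
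of its anomalous subvarieties and intersected with the subgroups of
complementary dimension. Habegger \cite{BHC} proved it in 2009, and K\"uhne
\cite{Kuehne} later extended it to semiabelian varieties.

The proof in \cite{BHC} uses compactness and does not produce a bound.
Habegger \cite{Hab} subsequently found one that is polynomial in the degree
of the variety and linear in its height. Combined with \cite{BHMZ}, it makes
Maurin's finiteness theorem for curves effective. Orr \cite{Orr} has recently
used G-functions to obtain explicit bounds for certain lines; these depend on
the degree of the point. For varieties of arbitrary dimension we know of no
earlier proof of an explicit bound other than the one in \cite{Hab}.

\section{The Explicit Height Bound}

Fix integers $n\ge1$ and $s\ge0$. We write $\sgu$ for the set of algebraic
points of $\Gm^n$ that lie in an algebraic subgroup of codimension at least
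$s$. Given a subvariety $X\subset\Gm^n$, we obtain $\oa$ by deleting from $X$
every irreducible closed subvariety $Y$ that lies in a translate $H$ of an
algebraic subgroup with
\begin{equation}\label{eq:anomalous}
\dim Y\ge\max\{1,s+\dim H-n+1\}.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose $X$ is an $r$-dimensional irreducible closed subvariety of $\Gm^n$
over $\Qbar$, and put
\[
C=\bigl(4n^7(2n)^{\floor{n^2/4}}\bigr)^r .
\]
Then $X$ has a Zariski closed subset $Z$ such that
\begin{enumerate}
\item[(i)] $Z$ does not meet $\oa$;
\item[(ii)] the degrees of the irreducible components of $Z$ add up to at most
$(2\deg X)^C$, and each component has height at most $(2\deg X)^C(1+h(X))$;
\item[(iii)] every $p\in(X\smallsetminus Z)(\Qbar)\cap\sgu$ satisfies
$h(p)\le(2\deg X)^C(1+h(X))$.
\end{enumerate}
\end{theorem}

Part (ii) also bounds the number of components. So the theorem contains
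the main result of \cite{Hab}, Theorem 11, where
$C=(600n^7(2n)^{n^2})^r$. The proof has four steps.

{\bf Step I:} Let $p$ lie in a subgroup of codimension $s$. If $m\in\IZ^n$ is
within bounded distance of the real span of the relations defining this
subgroup, then $p^m$ has height $O(h(p))$, however long $m$ is. Suppose that
many more than $N^{r-1}$ such monomials of degree $O(N)$ are linearly
independent on $X$. By counting dimensions, a fixed large power of any
coordinate is then a root of a polynomial whose coefficients are combinations
of these monomials. This bounds $h(p)$ off a hypersurface. To certify the
linear independence we need only one valuation of $\IC(X)$ for which a certain
determinant is not too small. This is Section \ref{sec:monomials}.

{\bf Step II:} In Section \ref{sec:det} we find such a valuation, unless $X$
is degenerate. The determinants are integer polynomials of controlled size
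in the coordinates of the span. They have no common real zero, and so they
cannot all be very small.

{\bf Step III:} In Section \ref{sec:generic} we round the relations to integers
of size at most $N$. Then only finitely many hypersurfaces occur.

{\bf Step IV:} In Section \ref{sec:descent} we treat these hypersurfaces by
induction on the dimension.

The main simplification is Step I. It replaces Sections 4--7 of the arXiv
version of \cite{Hab}. Thus we need no arithmetic Hilbert functions, lower
bounds for bigraded Hilbert functions, Segre and Veronese isometries, absolute
Siegel Lemma, Zhang inequalities, or intersection numbers on compactified
graphs. In Step II, Habegger relies on tropical geometry, the Theorem of
Sturmfels and Tevelev \cite{ST}, R\'emond's \L ojasiewicz inequality, and
Proposition 7.3 of \cite{BHC}, which rests on Ax's Theorem. Here three short
lemmas, proved in full, take their place.

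Several ideas are borrowed. The rounding, the descent, and the sum of squares
of determinants are from \cite{Hab}, and counting fibers in a logarithmic
chart, as in Lemma \ref{lem:nonzero}, follows \cite{BHC}. Lemma \ref{lem:ax} is
proved by Ax's method \cite{Ax}, and Lemma \ref{lem:min} by the deformation of
Jeronimo and Perrucci \cite{JP}. Valuations underlie the work of Bieri and
Groves \cite{BieriGroves}, and \eqref{eq:degree} is a counterpart of the
formula in \cite{ST}. Bounding a dimension by counting values of a valuation
is familiar from Newton--Okounkov bodies \cite{KK}. Comparing heights by an
auxiliary polynomial goes back to Siegel.

\section{Notation}\label{sec:notation}

\subsection{Matrices and Subgroups}
The coordinates on $\Gm^n$ are $x_1,\dots,x_n$. Exponents $m\in\IZ^n$ are row
vectors and $x^m=x_1^{m_1}\cdots x_n^{m_n}$. A matrix $\psi\in\mat{k,n}{\IZ}$
with rows $\psi_j$ is identified with the homomorphism
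$x\mapsto(x^{\psi_1},\dots,x^{\psi_k})$, which is surjective if and only if
$\psi$ has rank $k$. Each point of $\sgu$ is in the kernel of a surjective
homomorphism $\Gm^n\to\Gm^s$, see \cite[Section 3.2]{BG}. We call an
irreducible closed subvariety $V\subset\Gm^n$ \emph{degenerate} if
$\dim\psi(V)<\dim V$ for some surjective homomorphism $\psi:\Gm^n\to\Gm^s$.

On real vectors and matrices, $|\cdot|_\infty$ is the largest modulus of an
entry and $\floor{\cdot}$ acts entrywise. A real $k\times n$ matrix is
\emph{reduced} if its entries lie in $[-1,1]$ and $k$ of its columns form the
identity matrix. Any real $k\times n$ matrix $\varphi_0$ of rank $k$ factors as
\begin{equation}\label{eq:reduced}
\varphi_0=\alpha\varphi,\qquad
\text{$\alpha$ a $k\times k$ submatrix of $\varphi_0$,\quad $\varphi$ reduced.}
\end{equation}
Indeed, choose $\alpha$ with $|\det\alpha|$ maximal and use Cramer's rule.

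\subsection{Heights}
Let $K$ be a number field containing the numbers under discussion. For a place
$v$ of $K$ let $|\cdot|_v$ extend a standard absolute value of $\IQ$, and put
$d_v=[K_v:\IQ_v]/[K:\IQ]$. For a vector $c\ne0$ over $K$ let $|c|_v$ be the
Euclidean norm if $v$ is infinite and the maximum norm otherwise, and set
$h(c)=\sum_vd_v\log|c|_v$. By the product formula, $h(c)$ is invariant under
scaling. The height of a polynomial is that of its coefficient vector.
For $p\in\Gm^n(K)$ we put $h(p)=h((1,p_1,\dots,p_n))$, and we let
$\ell_v(p)$ be the column vector with entries $\log|p_j|_v$.

The Weil height of $a\in K^\times$ is
\begin{equation}\label{eq:weil}
\hw(a)=\sum_vd_v\log\max\{1,|a|_v\}=\frac12\sum_vd_v\bigl|\log|a|_v\bigr|.
\end{equation}
We have $h(p)\le\frac12\log(n+1)+\sum_j\hw(p_j)$.

For an irreducible closed subvariety $X\subset\Gm^n$ over $\Qbar$, we write
$\deg X$ and $h(X)$ for the degree and the Faltings height of its closure in
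$\IP^n$, normalized as in \cite{Philippon} and \cite{Hab}. We have $h(X)\ge0$
and $h(\{p\})=h(p)$.

\subsection{Three Standard Facts}
Let $X$ be as above, of dimension $r\ge1$.

{\bf (A)} \emph{B\'ezout's inequalities.} Let $f\in\Qbar[x_1,\dots,x_n]$ have
degree at most $\delta$ and not vanish identically on $X$. The irreducible
components $V$ of $X\cap\{f=0\}$ have dimension $r-1$ and satisfy
\[
\sum_V\deg V\le\delta\deg X,\qquad
\sum_Vh(V)\le\delta\,h(X)+h(f)\deg X.
\]
See \cite[Proposition 4]{Philippon} or
\cite[Th\'eor\`eme 3.4, Corollaire 3.6]{Remond}. The weighted Euclidean norm
of $f$ used there is at most ours.

{\bf (B)} \emph{The Hilbert function} \cite{Chardin}. For an integer
$\delta\ge1$, the polynomials of degree less than $\delta$ restrict to a space
of functions on $X$ of dimension at most
$\binom{\delta-1+r}{r}\deg X\le\delta^r\deg X$.

{\bf (C)} \emph{Extensions of a valuation} \cite[\S20]{Endler}. Let $F/F_0$ be
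a finite field extension and $\nu_0$ a Krull valuation of $F_0$ with residue
field $\IC$. Then
\[
[F:F_0]=\sum_\nu\,[\nu(F^\times):\nu_0(F_0^\times)],
\]
where $\nu$ runs over the extensions of $\nu_0$ to $F$. This is the formula
$[F:F_0]=\sum ef$, valid in residue characteristic $0$, with all $f=1$.

\subsection{The Setting}\label{sec:setting}
From here to the end of Section \ref{sec:generic}, $X\subset\Gm^n$ is an
irreducible closed subvariety over $\Qbar$ of dimension $r$ and degree $D$,
and $1\le r\le s\le n-1$. We define the integers
\[
\kappa=n^5(2n)^{\floor{n^2/4}},\qquad N=(2D)^\kappa .
\]
Since $5n^3<(2n)^3\le2^{3n}$ and $\kappa\ge6n^2$, we have
\begin{equation}\label{eq:N}
N^{1/2}>(5n^3)^nD^2 .
\end{equation}

Let $F=\IC(X)$. We call a Krull valuation $\nu$ of $F$ \emph{full} if it is
trivial on $\IC$ and its value group is isomorphic, as a group, to $\IZ^r$.
For each full $\nu$ we fix such an isomorphism. Let $B_\nu\in\mat{n,r}{\IZ}$ have
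rows $\nu(x_1),\dots,\nu(x_n)$, so that $\nu(x^m)=mB_\nu$. Let $b_\nu$ be the
vector of $r\times r$ minors of $B_\nu$. For any $r\times n$ matrix $\psi$, the
Cauchy--Binet formula expresses $\det\psi B_\nu$ as the scalar product of
$b_\nu$ with the vector of $r\times r$ minors of $\psi$.

For $\psi\in\mat{r,n}{\IZ}$ put $F_\psi=\IC(x^{\psi_1},\dots,x^{\psi_r})\subset F$.

\begin{lemma}\label{lem:val}
Let $\nu$ be full.
\begin{enumerate}
\item[(i)] Suppose $\det\psi B_\nu\ne0$. Then $F/F_\psi$ is finite. The
restriction of $\nu$ to $F_\psi$ is determined by the values $\nu(x^{\psi_j})$,
its residue field is $\IC$, and its value group has index $|\det\psi B_\nu|$ in
$\nu(F^\times)$.
\item[(ii)] We have $|b_\nu|_\infty\le D$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), distinct monomials in the $x^{\psi_j}$ have distinct values. So the
value of a non-zero polynomial in the $x^{\psi_j}$ is that of its unique term
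of least value. In particular the $x^{\psi_j}$ are algebraically independent,
and (i) follows. A non-zero entry of $b_\nu$ equals $\det\pi B_\nu$ for a
projection $\pi$ onto $r$ coordinates. By (i) and (C) its modulus is at most
$[F:F_\pi]$, and $[F:F_\pi]\le D$ by B\'ezout's Theorem.
\end{proof}

\section{Monomials and Height Inequalities}\label{sec:monomials}

We call $\psi\in\mat{r,n}{\IZ}$ \emph{admissible} if $|\psi|_\infty\le N$ and
$|\det\psi B_\nu|\ge N^{r-1/2}$ for some full $\nu$.

\begin{proposition}\label{prop:height}
Let $\psi$ be admissible and $1\le i\le n$. There is
$f\in\Qbar[x_1,\dots,x_n]$, not identically zero on $X$, with
\[
\deg f\le N^2,\qquad h(f)\le N^{2n+1}(1+h(X)),
\]
such that $h(p)\le N^{2n+1}(1+h(X))$ for all $p\in X(\Qbar)$ that satisfy the
following conditions.
\begin{enumerate}
\item[(a)] We have $f(p)\ne0$ and $\hw(p_i)=\max_j\hw(p_j)$.
\item[(b)] There is $\theta\in\mat{r,n}{\IR}$ with $|\theta-\psi|_\infty\le1$
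and $\theta\ell_v(p)=0$ for all $v$.
\end{enumerate}
\end{proposition}

We will find relations on $X$ by interpolating at points of small height. The
following weak form of Zhang's upper bound for the essential minimum
\cite{Zhang} provides these points.

\begin{lemma}\label{lem:small}
The points $q\in X(\Qbar)$ with $h(q)\le h(X)+nD$ are Zariski dense in $X$.
\end{lemma}
\begin{proof}
Some $r$ coordinates, say $x_1,\dots,x_r$, define a dominant and generically
finite map $X\to\Gm^r$. Torsion points are dense in $\Gm^r$. Hence the points
$q$ that lie in a finite fiber above a torsion point $\zeta$ are dense in $X$.
Given such a $q$, let $X_0=X$ and let $X_j$ be a component of
$X_{j-1}\cap\{x_j=\zeta_j\}$ through $q$. Then $X_r=\{q\}$, so the dimension
drops at every step. By (A) we have $\deg X_j\le D$ and
$h(X_j)\le h(X_{j-1})+D\log\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:relation}
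Put $\delta=5n^2N$. Any family of more than $D\delta^r$ monomials in
$\Qbar[x_1,\dots,x_n]$ of degree less than $\delta$, repetitions allowed,
satisfies a non-trivial linear relation on $X$ whose coefficient vector $c$
has at most $N^n$ non-zero entries and height
$h(c)\le N^{2n+1}(1+h(X))$.
\end{lemma}
\begin{proof}
The family is dependent on $X$ by (B). Take a minimal dependent subfamily,
with $t+1$ members, and let $c$ be its relation. It spans a space of dimension
$t\le D\delta^r$. From \eqref{eq:N} we get $t<N^n$ and $\delta\le N^2$.

By density there are $t$ points $q$ as in Lemma \ref{lem:small} at which the
values of the subfamily form a $t\times(t+1)$ matrix of rank $t$. Its kernel is
spanned by $c$. So up to scaling and signs, the entries of $c$ are the maximal
minors of this matrix. The row belonging to $q$ has height at most
$\delta h(q)+\frac12\log(t+1)$. By Hadamard's inequality and its ultrametric
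analog, $h(c)$ is at most the sum of the heights of the rows. Thus
\[
h(c)\le N^n\bigl(N^2(h(X)+nD)+N^n\bigr)\le N^{2n+1}(1+h(X)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:independent}
Let $\psi$ be admissible. There is a set
$S\subset\{\floor{\tau\psi};\ \tau\in[0,1]^r\}$ with
$\#S\ge N^{r-1/2}/(n^rD)$ such that the $x^m$ with $m\in S$ are linearly
independent on $X$.
\end{lemma}
\begin{proof}
Let $B=B_\nu$ satisfy $|\det\psi B|\ge N^{r-1/2}$. Among the vectors
$m=\floor{\tau\psi}$ pick one for each value of $mB$ that occurs, and call the
resulting set $S$. The $x^m$ with $m\in S$ have distinct valuations, so they
are linearly independent.

The parallelepiped $[0,1]^r\psi B$ has volume $|\det\psi B|$. It is covered by
the sets $mB+[0,1]^nB$ with $m\in S$. Factor the transpose of $B$ as
$\alpha\varphi$ according to \eqref{eq:reduced}. Then $[0,1]^n\varphi^{\mathsf T}$
lies in a cube of side $n$, and $|\det\alpha|\le D$ by Lemma \ref{lem:val}(ii).
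So $[0,1]^nB$ has volume at most $n^rD$, and the bound for $\#S$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
Take $S$ from Lemma \ref{lem:independent}. Put $M=3n^2$ and $e=(rN,\dots,rN)$.
For $m\in S$ the entries of $m+e$ lie in $[0,2rN]$. So the monomials
\[
x_i^{Mj}x^{m+e}\qquad(0\le j<N,\ m\in S)
\]
have degree less than $\delta=5n^2N$. By \eqref{eq:N} their number is
$N\#S\ge N^{r+1/2}/(n^rD)>D\delta^r$. Lemma \ref{lem:relation} gives a relation
\begin{equation}\label{eq:relation}
\sum_{j=0}^Jf_jx_i^{Mj}=0\ \text{ on }X,\qquad
f_j=\sum_{m\in S}c_{jm}x^{m+e},
\end{equation}
where $f_J$ is not the zero polynomial. We take $f=f_J$. It does not vanish
identically on $X$ by the choice of $S$. Moreover, $\deg f\le N^2$ and
$h(f)\le h(c)$.

Let $p$ satisfy (a) and (b). Put $\epsilon_v=N^n$ for infinite $v$ and
$\epsilon_v=1$ for finite $v$. Then
\begin{equation}\label{eq:local}
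\max\{1,|p_i|_v\}^M\,|f(p)|_v\le\epsilon_v\,|c|_v\,|p^e|_v\max_{m\in S}|p^m|_v .
\end{equation}
If $|p_i|_v\le1$, this is the triangle inequality for the sum defining $f(p)$.
Otherwise it is the triangle inequality for
$p_i^Mf(p)=-\sum_{j<J}f_j(p)p_i^{M(j+1-J)}$, which comes from
\eqref{eq:relation}.

Any $m=\floor{\tau\psi}\in S$ satisfies $|m-\tau\theta|_\infty\le1+r\le n$.
So (b) gives
\[
\log|p^m|_v=m\ell_v(p)=(m-\tau\theta)\ell_v(p)
\le n\sum_{k=1}^n\bigl|\log|p_k|_v\bigr| .
\]
We insert this into the logarithm of \eqref{eq:local}, multiply by $d_v$, and
sum over $v$. The terms $f(p)$ and $p^e$ disappear by the product formula.
Using \eqref{eq:weil} and (a) we find
\[
3n^2\hw(p_i)\le n\log N+h(c)+2n^2\hw(p_i).
\]
Therefore $h(p)\le n+n\hw(p_i)\le n+\log N+h(c)/n\le N^{2n+1}(1+h(X))$,
as $n\ge2$.
\end{proof}

\section{Valuations and Determinant Lower Bounds}\label{sec:det}

This section supplies admissible matrices.

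\begin{proposition}\label{prop:det}
Suppose $X$ is not degenerate and $\varphi\in\mat{s,n}{\IR}$ is reduced. There
are a matrix $\varphi'$ made of $r$ rows of $\varphi$ and a full valuation $\nu$
with $|\det\varphi'B_\nu|\ge N^{-1/2}$.
\end{proposition}

\subsection{Non-vanishing}
In this subsection $X$ is not degenerate and
$\varphi=(\varphi_{ji})\in\mat{s,n}{\IR}$ has rank $s$.

\begin{lemma}\label{lem:ax}
The forms $\omega_j=\sum_i\varphi_{ji}\,dx_i/x_i$ with $1\le j\le s$ span
$\Omega_{F/\IC}$ over $F$.
\end{lemma}
\begin{proof}
If not, there is a derivation $\partial\ne0$ of $F/\IC$ with
$\omega_j(\partial)=0$ for all $j$. Let $E$ be its field of constants and $t$
the transcendence degree of $F/E$, so $1\le t\le r\le s$. The $F$-vector space
$\Omega_{F/E}$ has dimension $t$, and the images of the $\omega_j$ lie in the
hyperplane annihilated by $\partial$. Hence
\[
R=\Bigl\{g\in F^s;\ \sum_jg_j\omega_j=0\text{ in }\Omega_{F/E}\Bigr\}
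\]
has dimension at least $s-t+1$.

Let $\xi$ be a derivation of $F/E$. Since $\omega_j$ is closed and
$\omega_j(\partial)=0$, we have
$\partial(\omega_j(\xi))=\omega_j([\partial,\xi])$. For $g\in R$ this gives
\[
0=\partial\Bigl(\sum_jg_j\omega_j(\xi)\Bigr)
=\sum_j(\partial g_j)\omega_j(\xi)+\sum_jg_j\omega_j([\partial,\xi])
=\sum_j(\partial g_j)\omega_j(\xi).
\]
So $\partial R\subset R$. If $g$ belongs to the reduced echelon basis of $R$,
then $\partial g\in R$ vanishes at all pivots and is therefore zero. Thus this
basis lies in $E^s$. Multiplying it by $\varphi$ we get $s-t+1$ independent
vectors $c\in E^n$ with $\sum_ic_i\,dx_i/x_i=0$ in $\Omega_{F/E}$.

Choose a normal projective variety over $E$ with function field $F$. Taking
the residue along a prime divisor $\Gamma$ yields
$\sum_ic_i\ord_\Gamma(x_i)=0$. As $\Gamma$ varies, this is a linear system with
integer coefficients. So it also has $s-t+1$ independent solutions $m\in\IZ^n$.
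For these $m$ the function $x^m$ has no poles, hence it is algebraic over $E$.

Complete these solutions by $t-1$ further rows to a matrix
$\psi\in\mat{s,n}{\IZ}$ of rank $s$. As $E/\IC$ has transcendence degree $r-t$,
we get $\dim\psi(X)\le(r-t)+(t-1)<r$. So $X$ is degenerate, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nonzero}
There are a matrix $\varphi'$ made of $r$ rows of $\varphi$ and a full valuation
$\nu$ with $\det\varphi'B_\nu\ne0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ax}, some $r$ of the $\omega_j$ form a basis of the cotangent
space at a smooth point $q\in X(\IC)$. Let $\varphi'$ consist of the
corresponding rows and put $\psi^{(k)}=\floor{k\varphi'}$ for integers $k\ge1$.
We estimate $[F:F_{\psi^{(k)}}]$ from below and from above.

Let $\lambda$ be the column vector of the branches of $\log(x_i/q_i)$ that
vanish at $q$. On a small neighborhood $U$ of $q$ in $X(\IC)$ it is bounded,
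and $\varphi'\lambda$ is a chart. In this chart the holomorphic maps
$g_k=k^{-1}\psi^{(k)}\lambda$ converge uniformly to the identity. So there is
$\rho>0$ such that $g_k(U)$ contains the polydisc $|z|_\infty<2\rho$ for all
large $k$. Let $w\in\IC^r$ with $|w|_\infty<\rho$. For each $a\in\IZ^r$ with
$|a|_\infty\le\rho k/(2\pi)$ there is a point of $U$ at which $g_k$ equals
$w+2\pi\sqrt{-1}\,a/k$. These points are distinct, and the homomorphism
$\psi^{(k)}$ sends all of them to $\psi^{(k)}(q)\exp(kw)$. As $w$ varies, this
image runs through an open subset of $\Gm^r(\IC)$, which is Zariski dense.
Hence $\psi^{(k)}|_X$ is dominant, thus generically finite, and
\begin{equation}\label{eq:growth}
[F:F_{\psi^{(k)}}]\ge\bigl(\rho k/(2\pi)\bigr)^r\qquad\text{for all large }k.
\end{equation}

Now fix a large $k$ and write $\psi=\psi^{(k)}$. Let $\nu_0$ be the valuation of
$F_\psi$, trivial on $\IC$, that sends $x^{\psi_1},\dots,x^{\psi_r}$ to the
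standard basis of the lexicographically ordered group $\IZ^r$. An extension
$\nu$ of $\nu_0$ to $F$ takes values in $\IQ^r$, and its value group contains
$\IZ^r$ with finite index. So $\nu$ is full and $\det\psi B_\nu\ne0$. By (C) and
Lemma \ref{lem:val}(i),
\begin{equation}\label{eq:degree}
[F:F_\psi]=\sum_{\nu\mid\nu_0}|\det\psi B_\nu| .
\end{equation}

We claim that at most $D$ of these $\nu$ share a given vector $b_\nu=b$. The
values of $x_1,\dots,x_n$ in $\IQ^r$ are the rows of $B_\nu(\psi B_\nu)^{-1}$. By
Cramer's rule and the Cauchy--Binet formula they depend only on $\psi$ and $b$.
Let $\sigma$ be the coordinate projection belonging to a non-zero entry of $b$.
By Lemma \ref{lem:val}(i) the valuations in question agree on $F_\sigma$. By (C)
there are at most $[F:F_\sigma]\le D$ of them, as claimed.

By Lemma \ref{lem:val}(ii) there is a finite set $\Sigma$ of full valuations,
independent of $k$, that represents all vectors $b_\nu$. The claim,
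\eqref{eq:growth}, and \eqref{eq:degree} give
\[
\bigl(\rho k/(2\pi)\bigr)^r\le D\sum_{\nu\in\Sigma}|\det\psi^{(k)}B_\nu| .
\]
We divide by $k^r$ and let $k\to\infty$ to get
$\sum_{\nu\in\Sigma}|\det\varphi'B_\nu|>0$.
\end{proof}

\subsection{From Non-vanishing to a Lower Bound}
The length $\|P\|$ of a polynomial is the sum of the moduli of its
coefficients. It is subadditive and submultiplicative.

\begin{lemma}\label{lem:min}
Let $k,d\ge1$. If $P\in\IZ[A_1,\dots,A_k]$ has degree at most $d$ and its
minimum $\mu$ on $[-1,1]^k$ is positive, then
$\mu\ge(3d\|P\|)^{-k(d+1)(d+2)^k}$.
\end{lemma}
\begin{proof}
For $u>0$ let $a=a(u)$ minimize $uP+\frac1{d+1}\sum_iA_i^{d+1}$ on $[-1,1]^k$.
Then $\mu\le P(a)\le\mu+2k/u$. For each $i$ we have $a_i^2=1$ or
$a_i^d+u\frac{\partial P}{\partial A_i}(a)=0$. In both cases
\[
a_i^{d+2}=G_i(u,a),\qquad\text{where}\quad
G_i=A_i^d-U(A_i^2-1)\frac{\partial P}{\partial A_i}\in\IZ[U,A].
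\]
The polynomial $G_i$ has degree at most $d+1$ in $A$ and length at most
$L=3d\|P\|$.

Call a monomial in $A$ standard if all its exponents are at most $d+1$. There
are $(d+2)^k$ of these. Multiply one of them by $P$ and rewrite the product in
rounds: in each term divisible by some $A_i^{d+2}$, replace one such factor by
$G_i$. A round multiplies the length by at most $L$, and it lowers the largest
degree in $A$ of a non-standard term. This degree starts at no more than
$d+k(d+1)$ and cannot be less than $d+2$. So after $k(d+1)-1$ rounds we have a
$\IZ[U]$-linear combination of standard monomials. It has the same value at
$(u,a)$ as the original product, and its length is at most
$\|P\|L^{k(d+1)-1}\le L^{k(d+1)}-1$.

These combinations form the rows of a square matrix $W(U)$ over $\IZ[U]$. The
values at $a$ of the standard monomials, one of which is $1$, form an
eigenvector of $W(u)$ with eigenvalue $P(a)$. So the characteristic polynomial
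$\chi\in\IZ[U,T]\smallsetminus\{0\}$ of $W$ satisfies $\chi(u,P(a))=0$. The length
of a determinant is at most the product of the total lengths of its rows, so
$\|\chi\|\le L^{k(d+1)(d+2)^k}$.

Let $\chi_0\in\IZ[T]$ be the leading coefficient of $\chi$ with respect to $U$.
Dividing $\chi(u,P(a))=0$ by the top power of $u$ and letting $u\to\infty$ gives
$\chi_0(\mu)=0$. The lowest non-zero coefficient of $\chi_0$ has modulus at
least $1$. Hence $\mu\ge1$ or $1\le\mu\|\chi_0\|$, and so $\mu\ge1/\|\chi\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Keep the $s$ columns of $\varphi$ that form the identity matrix, and replace
the other $k=s(n-s)$ entries by variables. Call the resulting matrix $\Phi$.
Choose full valuations $\nu_1,\dots,\nu_l$ such that the $b_{\nu_j}$ form a basis
of the span of all $b_\nu$. Put
\[
P=\sum_{\Phi'}\sum_{j=1}^l(\det\Phi'B_{\nu_j})^2,
\]
where $\Phi'$ runs over the $r\times n$ submatrices of $\Phi$. Every real
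specialization of $\Phi$ has rank $s$, and $\det\Phi'B_\nu$ is linear in $b_\nu$.
So $P$ is positive on $\IR^k$ by Lemma \ref{lem:nonzero}.

The polynomial $P$ has integer coefficients and degree at most $d=2r$. It is a
sum of at most $\binom sr\binom nr\le4^{n-1}$ squares. By Cauchy--Binet and
Lemma \ref{lem:val}(ii), each determinant has length at most
$\binom nrr!D\le n^{n-1}D$. Hence
\[
3d\|P\|\le6r(2n)^{2n-2}D^2\le(2n)^{2n}D^2\le(2D)^{2n^2}.
\]
The number of squares is at most $(2D)^{2n^2}$ too. By Lemma \ref{lem:min}, one
of the squares is at least $(2D)^{-2n^2k(d+2)^{k+1}}$ at $\varphi$. Finally,
$k\le\floor{n^2/4}$ and $d+2\le2n$ give $2n^2k(d+2)^{k+1}\le\kappa$. So this
square is at least $1/N$.
\end{proof}

\section{Generically Bounded Height}\label{sec:generic}

Put $\gamma=2n^2\kappa$, so that $(2D)^\gamma=N^{2n^2}$.

\begin{proposition}\label{prop:generic}
Let $X$ be as in Section \ref{sec:setting} and not degenerate. There are
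finitely many irreducible closed subvarieties $V_j\subset X$ over $\Qbar$ of
dimension $r-1$ with
\[
\sum_j2\deg V_j\le(2D)^\gamma,\qquad1+h(V_j)\le(2D)^\gamma(1+h(X)),
\]
such that $h(p)\le(2D)^\gamma(1+h(X))$ for all $p\in X(\Qbar)\cap\sgu$ outside
$\bigcup_jV_j$.
\end{proposition}
\begin{proof}
For each admissible $\psi$ and each $i$ fix a polynomial $f$ as in Proposition
\ref{prop:height}. This gives at most $n(2N+1)^{rn}\le N^{2rn+1}$ polynomials.
Let the $V_j$ be the components of the various $X\cap\{f=0\}$. By (A) and
$2D\le N$ we have
\begin{align*}
\sum_j2\deg V_j&\le N^{2rn+1}\cdot2N^2D\le N^{2rn+4},\\
1+h(V_j)&\le(N^2+DN^{2n+1})(1+h(X))\le N^{2n+2}(1+h(X)).
\end{align*}
Both exponents are at most $2n^2$ because $1\le r\le n-1$.

Let $p\in X(\Qbar)\cap\sgu$ lie on no $V_j$. It is in the kernel of some
$\varphi_0\in\mat{s,n}{\IZ}$ of rank $s$. Write $\varphi_0=\alpha\varphi$ as in
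\eqref{eq:reduced}. Then $\varphi\ell_v(p)=0$ for all $v$. The matrix
$N^{-1}\floor{N\varphi}$ is also reduced. Applying Proposition \ref{prop:det} to
it, we find a matrix $\theta$ made of $r$ rows of $N\varphi$ such that
$\psi=\floor\theta$ is admissible. Choose $i$ with $\hw(p_i)$ maximal. Then $p$
satisfies (a) and (b) of Proposition \ref{prop:height} for this $\psi$ and $i$,
and the height bound follows.
\end{proof}

\section{Bounded Height}\label{sec:descent}

We now prove Theorem \ref{thm:main}, with no restriction on $r$ and $s$. Write
$D=\deg X$ and note that $C=(2\gamma)^r$. By induction on $r$ we construct a
finite set $\mathcal V$ of degenerate subvarieties of $X$ over $\Qbar$ with
\[
\sum_{V\in\mathcal V}\deg V\le(2D)^C,\qquad
h(V)\le(2D)^C(1+h(X))\quad\text{for }V\in\mathcal V,
\]
whose union $Z$ satisfies (iii).

This suffices. The components of $Z$ belong to $\mathcal V$, so (ii) holds. Let
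$V\in\mathcal V$ and let $\psi:\Gm^n\to\Gm^s$ be surjective with
$\dim\psi(V)<\dim V$. By the Fiber Dimension Theorem, every point of $V$ lies on
a positive-dimensional component $Y$ of a fiber of $\psi|_V$. This $Y$ lies in
a translate of $\ker\psi$, which has dimension $n-s$. So \eqref{eq:anomalous}
holds, and (i) follows.

If $r=0$ we take $\mathcal V=\emptyset$, as $h(\{p\})=h(p)$. Let $r\ge1$. If
$s\ge n$ we again take $\mathcal V=\emptyset$, since any point of $\sgu$ is then
torsion and has height $\frac12\log(n+1)$. If $X$ is degenerate, which is
automatic for $s<r$, we take $\mathcal V=\{X\}$.

In the remaining case $1\le r\le s\le n-1$ and Proposition \ref{prop:generic}
applies. Let $\mathcal V$ be the union of the sets that the induction hypothesis
attaches to the $V_j$. With $C'=(2\gamma)^{r-1}\ge1$ we get
\[
\sum_{V\in\mathcal V}\deg V\le\sum_j(2\deg V_j)^{C'}\le(2D)^{\gamma C'}\le(2D)^C
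\]
and, for every $j$,
\[
(2\deg V_j)^{C'}(1+h(V_j))\le(2D)^{\gamma C'+\gamma}(1+h(X))\le(2D)^C(1+h(X)).
\]
The second estimate bounds the height of each $V\in\mathcal V$. It also bounds
the height of each $p\in(X\smallsetminus Z)(\Qbar)\cap\sgu$ that lies on some
$V_j$. All other points in (iii) are covered by Proposition
\ref{prop:generic}. \qed

\end{document}
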